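% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\define\ZZ{{\Bbb Z}}
\define\QQ{{\Bbb Q}}
\define\RR{{\Bbb R}}
\define\M{{\Cal M}}
\define\La{{\Cal L}}
\define\V{\overline{V^+}}
\define\rk{\operatorname{rk}}
\magnification1200
\TagsOnRight

\topmatter
\title
A simple proof of finiteness \\
for elliptic and parabolic reflective lattices \\
and Lorentzian Kac--Moody algebras
\endtitle

\abstract
V.V. Nikulin proved that, in rank at least three, elliptic and parabolic
reflective hyperbolic lattices form a finite set up to similarity. He
deduced that elliptic and parabolic Lorentzian Kac--Moody algebras with a
lattice Weyl vector form an essentially finite set. His proof rests on two
theorems about narrow parts of hyperbolic polyhedra.

We prove these finiteness results without those theorems. We take one face
of the greatest height and use the Cauchy--Schwarz inequality and
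integrality of the Cartan matrix. One argument covers the elliptic and the
parabolic case. As a complement, we recover both theorems on narrow parts,
with the constant $30$ in place of $62$.
\endabstract

\rightheadtext{Finiteness for reflective lattices}
\endtopmatter

\document

\head \S 0. Introduction \endhead

In \cite{12}, V.V. Nikulin studied Lorentzian Kac--Moody algebras of
restricted arithmetic type which have a Weyl vector. His main result is a
finiteness theorem for these algebras and their lattices
\cite{12, Theorems 1.1.3, 1.3.2, 1.3.3, 2.3.3, 2.3.4}. The elliptic
lattices had been treated in \cite{10}, \cite{11}. Here we give a simpler
proof of all these statements.

As in Nikulin's work, the aim is to find a basis of simple roots whose
normalized products are bounded and whose Gram graph is connected.
Boundedness alone is easy: one takes the face farthest from a given point,
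together with its neighbours. This idea is Nikulin's. The difficulty is
connectedness, because that face may be orthogonal to all its neighbours.
In \cite{10} it is overcome by a theorem on arbitrary polyhedra of finite
volume, proved by hyperbolic trigonometry. The parabolic case in \cite{12}
needs a horospherical version of the trigonometry, a second run of the
proof from \cite{10}, and a finite-sided fundamental domain of an
arithmetic group.

Our observation is that for a lattice this difficulty disappears. Suppose
the highest face is orthogonal to its neighbours. Their Gram matrix is
bounded, so by integrality its inverse is bounded. This forces one
neighbour to have comparable height, and the neighbours of these two faces
together form a connected set.

The proof for a fixed rank occupies Sects 1.2 and 1.3. From outside it uses
only the general facts (F1) and (F2) of Sect. 1.1. Finiteness over all
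ranks together also needs a bound for the rank. In the parabolic case
\cite{12} only indicates how to get one, so we prove one in Sect. 1.4.
Lattice Weyl vectors are treated in Sect. 1.5, and the result for
Kac--Moody algebras is stated in Sect. 2.1. Sect. 2.2 is a complement on
polyhedra without an integrality condition. The results of \cite{12} on
imaginary roots and on embeddings of algebras are independent of
finiteness, and we do not discuss them.

We mention the closest other work. D. Allcock \cite{2} simplified Nikulin's
method for polygons of finite area, by an argument special to dimension
two. The bounds $7$ and $15$ below agree with his basic inequality.
Projection of the base point to the farthest face is also used by
A. Kolpakov \cite{8, Lemma 6}, to bound the dimension of right-angled
polytopes. The spectral method of \cite{1} concerns groups of finite
covolume and needs deep results on automorphic forms. The method of
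\cite{6} bounds the degree of the ground field and then appeals to
Nikulin's finiteness theorem.

\head \S 1. Finiteness results for reflection groups of hyperbolic lattices
\endhead

\subhead 1.1. Elliptic and parabolic reflective lattices \endsubhead

We follow the terminology of \cite{12}. Let $S:M\times M\to\ZZ$ be a
lattice of signature $(n,1)$. {\it We always assume that $n\ge2$.} We write
$(x,y)=S(x,y)$, $x^2=(x,x)$ and $\Phi=M\otimes\RR$. Let $V^+$ be one half
of the cone $x^2<0$, and $\La=V^+/\RR_{++}$ the hyperbolic space. Let
$O_+(S)$ be the group of automorphisms of $S$ which preserve $V^+$.

We often use two properties of the closed cone $\V$. If $0\ne z\in\V$, the
form is positive semi-definite on $z^\perp$. Two linearly independent
vectors of $\V$ have a negative product, so their sum lies in $V^+$.

A {\it root} is a vector $\alpha\in M$ such that $\alpha^2>0$ and
$2\alpha/\alpha^2\in M^\ast$. The square $4/\alpha^2$ of the last vector
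lies in $(\det S)^{-1}\ZZ$. Hence
$$
\alpha^2\le4|\det S|. \tag1.1.1
$$

Let $W\subset O_+(S)$ be generated by reflections, and let $\M$ be its
fundamental polyhedron. Let $P=P(\M)$ consist of one outward orthogonal
root for each face of $\M$. The roots need not be primitive, so every
acceptable set in the sense of \cite{12} is allowed. Put
$$
A=\{g\in O_+(S)\mid g(P)=P\},\qquad \Gamma=W\rtimes A .
$$
We use the following standard facts.

\roster
\item"(F1)" A subgroup of finite index in $O_+(S)$ is finitely generated
and has finite covolume in $\La$ \cite{3}. Consequently, each of its orbits
in $\La$ accumulates at every point at infinity \cite{13, Ch. 12}.
\item"(F2)" The mirrors of $W$ form a locally finite family, and $W$ acts
simply transitively on the chambers. The reflections $s_\alpha$,
$\alpha\in P$, generate $W$, and no proper subset of them does \cite{15}.
\endroster

\definition{Definition 1.1.1} The group $W$, with the set $P$, has
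{\it restricted arithmetic type} if $W\ne1$ and $[O(S):\Gamma]<\infty$.
Such a group is {\it elliptic} if $A$ is finite. It is {\it parabolic} if
$A$ is infinite and fixes a non-zero $c\in M\cap\V$. The lattice $S$ is
then called {\it elliptic} or {\it parabolic reflective}.

A non-zero $\rho\in M$ is a {\it generalized lattice Weyl vector} if the
numbers $-(\rho,\alpha)$, $\alpha\in P$, are non-negative and bounded. A
vector $\rho\in M\otimes\QQ$ is a {\it lattice Weyl vector} if
$(\rho,\alpha)=-\alpha^2/2$ for all $\alpha\in P$.
\enddefinition

The condition $W\ne1$ excludes no elliptic or parabolic group, since by
(F1) no subgroup of finite index in $O_+(S)$ fixes a non-zero vector of
$\V$. By \thetag{1.1.1}, a multiple of a lattice Weyl vector is a
generalized one.

\proclaim{Theorem 1.1.2 (Nikulin)} Up to isomorphism and multiplication of
the form by a constant, there are finitely many elliptic or parabolic
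reflective lattices $S$ with $\rk S\ge3$.
\endproclaim

\subhead 1.2. The highest face of a polyhedron \endsubhead

In this section $\Phi$ is any real space of signature $(n,1)$, $n\ge2$, and
$\M\subset\La$ is a convex polyhedron with non-empty interior. We assume
that the hyperplanes of its faces form a locally finite family. Let $E$ be
the set of outward normals to the faces, normalized by $e^2=1$, and put
$$
C=\{x\in\Phi\mid(x,e)\le0\ \text{for all}\ e\in E\}.
$$
We say that $\M$ has {\it bounded height} if the following conditions hold.

\roster
\item"(H1)" $\M$ contains no half-space.
\item"(H2)" For some $0\ne\rho\in\V$, the {\it height}
$h(e)=|(\rho,e)|$ takes finitely many values on $E$.
\endroster

A set of vectors is {\it connected} if its Gram graph is connected. In this
graph two vectors are joined when they are not orthogonal. For $e\in E$ put
$$
N(e)=\{v\in E\mid |(v,e)|\le1\}.
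$$
This set contains $e$. Its other elements are the {\it neighbours} of $e$.

\proclaim{Theorem 1.2.1} Let $\M$ have bounded height, and suppose that
$4(v,w)^2\in\ZZ$ for all $v,w\in E$. Then $E$ contains a connected basis
$e_0,\dots,e_n$ of $\Phi$ with $|(e_i,e_j)|\le B$, where $B$ depends only
on $n$.
\endproclaim

We need three lemmas. The first says that $C$ lies in $\V$ and is locally
polyhedral away from $\rho$.

\proclaim{Lemma 1.2.2} (a) Condition (H1) implies that $C\subset\V$.

(b) Let $\M$ have bounded height, and let $z\in C$, $z\notin\RR\rho$.
Suppose that $(x,e)\le0$ for all $e\in E\cap z^\perp$. Then
$z+\varepsilon x\in C$ for all small $\varepsilon>0$.
\endproclaim

\demo{Proof} (a) Suppose that $C$ has a point outside $\V$. Join it to an
interior point of $C\cap V^+$. The segment meets the boundary of $\V$ at an
interior point of $C$. So $\M$ contains all points of $\La$ near some point
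at infinity, and hence a half-space.

(b) We have $z+\rho\in V^+$. Decompose $e\in E$ along $z+\rho$ and its
positive definite complement. Since $e^2=1$ and $h$ is bounded, this gives
$$
|(x,e)|\le k\bigl(1+|(z,e)|\bigr)
$$
with $k>0$ independent of $e$. Thus, for $\varepsilon\le1/(2k)$, we have
$(z+\varepsilon x,e)\le0$ whenever $(z,e)\le-1$. For the other $e\in E$ the
number $(z+\rho,e)$ is bounded. Their hyperplanes meet a fixed ball, so
they are finite in number. For each of them the required inequality holds
when $\varepsilon$ is small. \qed
\enddemo

In the next two lemmas $\M$ has bounded height.

\proclaim{Lemma 1.2.3} Let $h(e)>0$ and $N(e)\subset X\subset E$. Then $X$
spans $\Phi$. Either $X$ is connected, or its components are $\{e\}$ and
$X\setminus\{e\}$.
\endproclaim

\demo{Proof} Let $y\in V^+$ represent an inner point of the face orthogonal
to $e$. Then $(y,e)=0$, and $(y,v)<0$ for all other $v\in E$. We first show
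that this face is cut out by the neighbours of $e$:
$$
x\in e^\perp\ \text{and}\ (x,v)\le0\ \text{for all}\ v\in N(e)
\quad\Longrightarrow\quad x\in C. \tag1.2.1
$$
Suppose that $x\notin C$. Since $n\ge2$, we can choose $y$ not proportional
to $x$. We have $x+sy\in C$ for large $s$. Take the least such $s>0$, and
put $z=x+sy$. Then $0\ne z\in e^\perp$, so $z\notin\RR\rho$. The space
$z^\perp$ is semi-definite and contains $e$, so
$E\cap z^\perp\subset N(e)$. By Lemma 1.2.2(b), $z+\varepsilon x\in C$.
Thus $s$ can be replaced by $s/(1+\varepsilon)$, a contradiction.

If $x$ is orthogonal to $X$, then $\pm x\in C\subset\V$ by \thetag{1.2.1},
so $x=0$. Hence $X$ spans $\Phi$. The spans of the components of $X$
therefore give an orthogonal direct decomposition of $\Phi$, and all
summands but one are positive definite.

Let $Y$ be a component with a positive definite span, and let $x$ be the
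projection of $y$ to this span. Then $(x,v)=(y,v)$ for $v\in Y$, and
$(x,v)=0$ for $v\in X\setminus Y$. By \thetag{1.2.1}, $x\in\V$, so $x=0$.
Thus $y$ is orthogonal to $Y$, which means that $Y=\{e\}$. \qed
\enddemo

\proclaim{Lemma 1.2.4} Let $f,v,w\in E$ and $h(f)>0$. Suppose that
$h(v),h(w)\le Th(f)$ and $|(v,f)|,|(w,f)|\le K$. Then
$$
|(v,w)|\le1+4KT+2T^2 .
$$
For $T=1$ the bound is $4K+3$.
\endproclaim

\demo{Proof} There are $s,t\in[-T,T]$ such that $v'=v-sf$ and $w'=w-tf$ lie
in the semi-definite space $\rho^\perp$. Their squares are at most
$1+2KT+T^2$. By the Cauchy--Schwarz inequality, so is $|(v',w')|$. Now use
$(v,w)=(v',w')+t(v,f)+s(w,f)-st$. \qed
\enddemo

We call $f$ the {\it centre} when we apply this lemma.

\demo{Proof of Theorem 1.2.1} It is enough to find a connected spanning set
$X\subset E$ with bounded products. Indeed, let $Y$ be a maximal connected
linearly independent subset of $X$. If $Y$ did not span $\Phi$, some vector
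of $X$ outside its span would not be orthogonal to $Y$, and we could add
this vector to $Y$.

Let $e\in E$ have the greatest height. This height is positive, since
$-\rho\notin C$. Rescale $\rho$ so that $h(e)=1$. By Lemma 1.2.4 with the
centre $e$, all products in $N(e)$ have absolute value at most $7$. If
$N(e)$ is connected, we take $X=N(e)$.

Otherwise, by Lemma 1.2.3, the neighbours of $e$ include a basis
$f_1,\dots,f_n$ of $e^\perp$. Each entry $g$ of its Gram matrix $G$
satisfies $|g|\le7$ and $4g^2\in\ZZ$. So $G$ lies in a finite set which
depends only on $n$. Hence the absolute values of the entries of $G^{-1}$
have sum at most $T^2$, where $T=T(n)\ge1$. The projection of $\rho$ to
$e^\perp$ has square $\rho^2-1\le-1$. Computing this square in the basis
$f_i$, we get
$$
1\le\Bigl|\sum_{i,j}(G^{-1})_{ij}(\rho,f_i)(\rho,f_j)\Bigr|
\le T^2\max_ih(f_i)^2 . \tag1.2.2
$$
Thus $e$ has a neighbour $f$ with $h(f)\ge1/T$.

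We take $X=N(e)\cup N(f)$. By Lemma 1.2.4 with the centre $f$, we have
$|(v,e)|\le K=1+4T+2T^2$ for all $v\in N(f)$. The same lemma with the
centre $e$ now bounds all products in $X$ by $4K+3$. If $X$ were not
connected, Lemma 1.2.3 applied to both $e$ and $f$ would give $X=\{e,f\}$.
This is impossible, because $X$ spans $\Phi$. \qed
\enddemo

\subhead 1.3. Reflective lattices of a fixed rank \endsubhead

We return to the notation of Sect. 1.1. Now $E$ consists of the vectors
$\alpha/\sqrt{\alpha^2}$, $\alpha\in P$. The next statement corresponds to
\cite{12, 1.4.3, 1.4.10, 1.4.11}. The relevance of limit sets to its first
assertion is pointed out in \cite{12}.

\proclaim{Proposition 1.3.1} Let $W$ have restricted arithmetic type.

(a) $\M$ contains no half-space, and $A$ has finitely many orbits in $P$.

(b) Every generalized lattice Weyl vector lies in $\V$. Such a vector
exists if and only if $W$ is elliptic or parabolic. One with a negative
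square exists if and only if $W$ is elliptic.
\endproclaim

\demo{Proof} (a) The $\Gamma$-orbit of a point of a mirror stays on
mirrors, so it avoids the interior of $\M$. By (F1), it meets every open
half-space. This proves the first assertion.

By (F1) and (F2), $\Gamma$ is generated by $A$ and the reflections in a
finite set $P_0\subset P$. The reflections in $A(P_0)$ generate a subgroup
$W'\subset W$ normalized by $A$. So $\Gamma=W'A$, whence $W'=W$. By (F2),
$A(P_0)=P$.

(b) A generalized lattice Weyl vector lies in $C$, and $C\subset\V$ by (a)
and Lemma 1.2.2(a). In particular $C$ contains no line, so $P$ spans
$\Phi$. Fix $x\in M$ in the interior of $C$.

If $W$ is elliptic, then $P$ is finite by (a). So $x$ is a generalized
lattice Weyl vector, and $x^2<0$.

If $W$ is parabolic, then $(c,\alpha)$ takes finitely many values on $P$ by
(a). It remains to check that $c\in C$. The stabilizer of $x$ is finite, so
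the orbit $A(x)\subset M\cap C$ is unbounded. The square and the product
with $c$ are constant on this orbit. Hence a limit direction $0\ne u\in C$
of the orbit satisfies $u^2=(u,c)=0$. So $c$ is a positive multiple of $u$.

Conversely, let $\rho$ be a generalized lattice Weyl vector. If $\rho^2<0$,
then $P$ is finite, because $(\rho,\alpha)$ and $\alpha^2$ are bounded.
Since $P$ spans $\Phi$, the group $A$ is finite, and $W$ is elliptic. If
$A$ is infinite, it must fix $\rho$. Indeed, if $g\in A$ and $g\rho\ne\rho$,
then $\rho+g\rho$ is a generalized lattice Weyl vector with a negative
square. So in this case $W$ is parabolic. \qed
\enddemo

\demo{Proof of Theorem 1.1.2 for a fixed rank} Let $W$ be elliptic or
parabolic. By Proposition 1.3.1 and \thetag{1.1.1}, $\M$ has bounded
height. For roots $\alpha,\beta$, the number
$4(\alpha,\beta)^2/(\alpha^2\beta^2)$ is a product of two integers. So
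Theorem 1.2.1 gives a connected basis $\alpha_0,\dots,\alpha_n\in P$ of
$\Phi$ whose Cartan integers $a_{ij}=2(\alpha_i,\alpha_j)/\alpha_i^2$
satisfy $a_{ij}a_{ji}\le4B^2$.

The rest is the usual argument (compare \cite{11, Theorem 5.2.1} and
\cite{2, Sect. 2}). The integers $a_{ij}$ and $a_{ji}$ vanish together, so
there are finitely many possible matrices $(a_{ij})$. Along an edge of the
Gram graph we have $\alpha_i^2/\alpha_j^2=a_{ji}/a_{ij}$. By connectedness,
the matrix determines the form up to a positive factor. Finally,
$$
\bigoplus_j\ZZ\alpha_j\subset M\subset
\Bigl\{\sum_jx_j\alpha_j\Bigm|\sum_ja_{ij}x_j\in\ZZ\ \text{for all}\ i\Bigr\},
$$
and the first group has finite index $|\det(a_{ij})|$ in the last. Thus, up
to similarity, there are finitely many possibilities for the collection
$$
(S;\ \alpha_0,\dots,\alpha_n). \tag1.3.1
$$
In particular, there are finitely many for $S$. \qed
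\enddemo

\subhead 1.4. A bound for the rank \endsubhead

For elliptic lattices, \'E.B. Vinberg \cite{14} proved that $\rk S\le30$,
and F. Esselmann \cite{5} that $\rk S\le22$. For parabolic ones, a remark
in \cite{12} says that Vinberg's method and the Leech lattice give
$\rk S\le43$. We follow this suggestion, but settle for a larger constant,
since any bound completes the proof of Theorem 1.1.2. A related argument
for reflections in vectors of square $2$ is given in \cite{7}.

Let $U$ be the even unimodular lattice of signature $(1,1)$. Let $l(L)$ be
the least number of generators of $L^\ast/L$. We use two classical facts.

\roster
\item"(F3)" An even hyperbolic lattice $L$ has an orthogonal summand $E_8$
if $\rk L\ge l(L)+9$, and an orthogonal summand $U$ if $\rk L\ge l(L)+3$
\cite{9, Corollary 1.13.5}.
\item"(F4)" The Leech lattice $\Lambda$ is positive definite, even and
unimodular, with minimum $4$, and
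$U\oplus E_8^3\cong U\oplus\Lambda$ \cite{4}.
\endroster

\proclaim{Proposition 1.4.1} An elliptic or parabolic reflective lattice
has rank $r\le105$.
\endproclaim

\demo{Proof} Let $\rho$ be a generalized lattice Weyl vector for $W$. Let
$0\ne u\in\V$ be a rational isotropic vector whose $W$-orbit does not meet
$\RR\rho$. We claim that $u^\perp$ is spanned by normals to mirrors of $W$.

Fix $x\in M$ in the interior of $C$. Move $u$ by $W$ so that the positive
number $-(u,x)$ is least. Then $u\in C$, since a reflection $s_\alpha$ with
$\alpha\in P$ and $(u,\alpha)>0$ would decrease this number. Let $y$ be
orthogonal to $P\cap u^\perp$. By Lemma 1.2.2, $u\pm\varepsilon y\in\V$.
Since $u$ spans an extreme ray of $\V$, we get $y\in\RR u$. This proves the
claim.

Next we use Watson's transformation \cite{16}. Consider all
$O(S)$-invariant lattices $L\subset M\otimes\QQ$ of rank $r$, each equipped
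with a positive rational multiple of $S$ which is integral on it. Choose
one with the least $|\det L|$. For a prime $p$, let $l_p$ be the dimension
of the kernel of the form on $L/pL$, so that $l(L)=\max_pl_p$. The lattice
$\{x\in L\mid(x,L)\subset p\ZZ\}$, with the form divided by $p$, is
invariant and integral. Its determinant is $p^{\,r-2l_p}\det L$. Hence
$l_p\le r/2$. Now replace $L$ by its even sublattice. This changes at most
one row and one column of a suitable Gram matrix, so $l(L)\le r/2+2$.

Suppose that $r\ge106$. Then $r-l(L)\ge51$. By (F3) and (F4), for some even
positive definite $K$,
$$
L\cong U\oplus E_8^6\oplus K
\cong U\oplus\Lambda\oplus(E_8^3\oplus K)
\cong U\oplus\Lambda\oplus(\Lambda\oplus K).
$$
Let $u_1,u_2\in\V$ be primitive isotropic vectors of the summands $U$ in
the last two decompositions. Let $\alpha$ be a root of $L$ orthogonal to
$u_i$, and $\lambda$ its component in the first summand $\Lambda$. Then
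$\lambda^2\le\alpha^2$. The vector $2\lambda/\alpha^2$ lies in
$\Lambda^\ast=\Lambda$ and has square at most $4/\alpha^2\le2$. So
$\lambda=0$, and these roots do not span $u_i^\perp$.

Since $W\subset O(L)$, the claim shows that the $W$-orbits of both $u_1$
and $u_2$ meet $\RR_{++}\rho$. So these orbits coincide, and the lattices
$(L\cap u_i^\perp)/\ZZ u_i$ are isomorphic. But the first has $720$ more
vectors of square $2$ than the second, a contradiction. \qed
\enddemo

Theorem 1.1.2 is now proved.

\subhead 1.5. Reflection groups with a lattice Weyl vector \endsubhead

Here we normalize $S$ to be {\it even primitive}: $S$ is even, and $S/m$ is
not an even lattice for any integer $m\ge2$. Pairs $(S,P)$ are considered
up to isometry. We write $O(S)_\rho$ for the stabilizer of $\rho$.

\proclaim{Theorem 1.5.1 (Nikulin)} Consider the pairs $(S,P)$ of restricted
arithmetic type which have $\rk S\ge3$ and a lattice Weyl vector $\rho$.
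For all of them $\rho^2\le0$, and $A$ is a subgroup of finite index in
$O(S)_\rho$.

(a) The pairs with $\rho^2<0$ are exactly the elliptic ones. There are
finitely many of them.

(b) The pairs with $\rho^2=0$ are exactly the parabolic ones. For each
$D>0$, finitely many of them satisfy $[O(S)_\rho:A]<D$.
\endproclaim

\demo{Proof} By Proposition 1.3.1, $\rho\in\V$, and $W$ is elliptic or
parabolic. The vector $\rho$ is determined by the basis in \thetag{1.3.1}.
So $A$ fixes $\rho$, and by Sects 1.3 and 1.4 there are finitely many pairs
$(S,\rho)$.

If $1\ne w\in W$, the mirror of some $\alpha\in P$ separates $w\M$ from
$\M$. Then $(w\rho,\alpha)\ge0>(\rho,\alpha)$, so $w\rho\ne\rho$. Thus
$A=\Gamma\cap O(S)_\rho$, which has finite index in $O(S)_\rho$.

Fix $(S,\rho)$. By \thetag{1.1.1}, $P$ is a subset of
$$
R=\{\alpha\in M\mid0<\alpha^2\le4|\det S|,\ \ (\rho,\alpha)=-\alpha^2/2\}.
$$
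If $\rho^2<0$, then $W$ is elliptic and $R$ is finite. This leaves finitely
many $P$.

Let $\rho^2=0$, and let $c\in M$ be a positive multiple of $\rho$. For
$a\in M\cap c^\perp$ we have the Eichler transvection $t_a\in O(S)_\rho$,
$$
t_a(x)=x+(x,c)a-(x,a)c-\tfrac12a^2(x,c)c,\qquad t_at_b=t_{a+b}.
$$
These form an infinite group, since $n\ge2$. So $A$ is infinite, and $W$ is
parabolic.

Suppose that $[O(S)_\rho:A]<D$, and put $m=\lceil D\rceil!$. Then $A$
contains the group $H$ of all $t_a^m=t_{ma}$, and $P$ is a union of
$H$-orbits in $R$. It remains to see that these orbits are finite in
number. Let $\alpha,\beta\in R$ have the same square. Then
$(\alpha,c)=(\beta,c)=k\ne0$. If $\beta-\alpha=kma$ with $a\in M$, then
$a\in c^\perp$ and $t_{ma}(\alpha)=\beta+sc$ for some $s$. Comparing
squares gives $s=0$. So the orbit of $\alpha$ is determined by $\alpha^2$
and the class of $\alpha$ modulo $kmM$. \qed
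\enddemo

\head \S 2. Lorentzian Kac--Moody algebras and narrow parts of polyhedra
\endhead

\subhead 2.1. Elliptic and parabolic Lorentzian Kac--Moody algebras
\endsubhead

A pair $(S,P)$ with $S$ even primitive gives the generalized Cartan matrix
$(2(\alpha,\beta)/\alpha^2)$, where $\alpha,\beta\in P$. This matrix defines
an $M$-graded Lorentzian Kac--Moody algebra \cite{12, Sects 2.1, 2.2}. The
terms of Definition 1.1.1 are applied to the algebra when they apply to the
pair. So Theorem 1.1.2, Proposition 1.3.1 and Theorem 1.5.1 can be restated
as follows. This is \cite{12, Theorems 2.3.3 and 2.3.4}.

\proclaim{Theorem 2.1.1 (Nikulin)} Consider Lorentzian Kac--Moody algebras
of restricted arithmetic type with $\rk S\ge3$.

(a) Those with a generalized lattice Weyl vector $\rho$ are exactly the
elliptic and the parabolic ones. Always $\rho^2\le0$, and $\rho$ can be
chosen with $\rho^2<0$ exactly in the elliptic case. Their lattices $S$
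form a finite set.

(b) Those with a lattice Weyl vector $\rho$ are elliptic if $\rho^2<0$, and
parabolic if $\rho^2=0$. The elliptic ones form a finite set. For each
$D>0$, so do the parabolic ones with $[O(S)_\rho:A]<D$.
\endproclaim

\subhead 2.2. A comment on Nikulin's constant $62$ \endsubhead

Theorems 1.1.1$'$ and 1.1.3$'$ of \cite{12} concern elliptic and restricted
parabolic polyhedra, with no integrality condition. For unit normals, they
give a connected basis with $-2\le-2(e_i,e_j)\le62$, the last inequality
being strict in the elliptic case. We have not needed these theorems, but
our lemmas prove them too.

Both kinds of polyhedra have bounded height. An {\it elliptic} polyhedron
has finite volume and finitely many faces, so any $\rho\in V^+$ will do.
For a {\it restricted parabolic} polyhedron, let $\rho$ be its cusp, placed
at infinity of the upper half-space. By definition, (H2) holds, finitely
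many faces are vertical, and the part of $\M$ over any Euclidean polytope
has finite volume and finitely many faces. So $\M$ contains no half-ball,
which gives (H1). By (H2), the non-vertical hyperplanes are hemispheres of
bounded radius. Those which meet a given compact set lie over one polytope,
so they are finite in number.

The next theorem therefore replaces $62$ by $30$. We know the proof in
\cite{10} only from later descriptions, and the choice of faces below may
well be close to the one made there.

\proclaim{Theorem 2.2.1} If $\M$ has bounded height, then $E$ contains a
connected basis with $-15\le(e_i,e_j)\le1$.
\endproclaim

\demo{Proof} The upper bound holds for all $e,f\in E$. Otherwise
$f-(e,f)e$ would have a negative square, although its products with inner
points of the two faces have opposite signs. As before, it now suffices to
find a connected spanning set whose products are at most $15$ in absolute
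value.

Call $e$ a {\it peak} if $h(e)>0$ and no neighbour of $e$ is higher. If
$N(e)$ is connected for some peak $e$, this set will do, with the bound
$7$. So assume the contrary. By Lemma 1.2.3, the neighbours of any peak $e$
form a connected set spanning $e^\perp$. By Lemma 1.2.4 with $K=0$, their
products are at most $3$ in absolute value.

Among all neighbours of peaks, let $f$ be a highest one, and let $e$ be a
peak with the neighbour $f$. Then $h(f)>0$, because $\rho\notin\RR e$. Any
$g$ higher than $f$ is a peak. Indeed, otherwise we could climb from $g$
through higher and higher neighbours to a peak, and the last step would
contradict the choice of $f$.

By Lemma 1.2.3, $\{e\}$ is not a component of $N(f)$. So there is
$g\in N(f)$ with $g\ne e$ and $(g,e)\ne0$. If $h(g)\le h(f)$, put $v=g$.
Otherwise $g$ is a peak, and its neighbours, which include $f$, span
$g^\perp\ne e^\perp$. In that case let $v$ be a neighbour of $g$ with
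$(v,e)\ne0$. It differs from $e$ because $(v,g)=0$. In both cases
$$
v\notin e^\perp\cup\RR e,\qquad h(v)\le h(f),\qquad |(v,f)|\le3 .
$$
Hence $v$ and the neighbours of $e$ form a connected spanning set.
Lemma 1.2.4, with the centre $f$, $T=1$ and $K=3$, bounds its products by
$15$. \qed
\enddemo

\Refs
\widestnumber\no{16}

\ref\no1\by I. Agol, M. Belolipetsky, P. Storm, K. Whyte
\paper Finiteness of arithmetic hyperbolic reflection groups
\jour Groups Geom. Dyn.\vol2\yr2008\pages481--498\endref

\ref\no2\by D. Allcock
\paper The reflective Lorentzian lattices of rank 3
\jour Mem. Amer. Math. Soc.\vol220\yr2012\finalinfo arXiv:1010.0486\endref

\ref\no3\by A. Borel, Harish-Chandra
\paper Arithmetic subgroups of algebraic groups
\jour Ann. of Math.\vol75\yr1962\pages485--535\endref

\ref\no4\by J.H. Conway, N.J.A. Sloane
\book Sphere packings, lattices and groups\publ Springer\yr1988\endref

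\ref\no5\by F. Esselmann
\paper \"Uber die maximale Dimension von Lorentz-Gittern mit coendlicher
Spiegelungsgruppe\jour J. Number Theory\vol61\yr1996\pages103--144\endref

\ref\no6\by D. Fisher, S. Hurtado
\paper A new proof of finiteness of maximal arithmetic reflection groups
\paperinfo arXiv:2207.00258\endref

\ref\no7\by T. Grabbel, G. Martin, G. Mezzedimi, M. Raitz von Frentz,
P.J. Schmidt\paper On symmetries of hyperbolic lattices of large rank
\paperinfo arXiv:2602.05652\endref

\ref\no8\by A. Kolpakov
\paper Sharp dimension bounds for right-angled hyperbolic polytopes
\paperinfo arXiv:2610.38900\endref

\ref\no9\by V.V. Nikulin
\paper Integral symmetric bilinear forms and some of their applications
\jour Math. USSR Izv.\vol14\yr1980\pages103--167\endref

\ref\no10\bysame
\paper On arithmetic groups generated by reflections in Lobachevskii spaces
\jour Math. USSR Izv.\vol16\yr1981\pages573--601\endref

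\ref\no11\bysame
\paper On the classification of arithmetic groups generated by reflections
in Lobachevsky spaces\jour Math. USSR Izv.\vol18\yr1982\pages99--123\endref

\ref\no12\bysame
\paper Reflection groups in hyperbolic spaces and the denominator formula
for Lorentzian Kac--Moody Lie algebras
\paperinfo arXiv:alg-geom/9503003\endref

\ref\no13\by J.G. Ratcliffe
\book Foundations of hyperbolic manifolds\bookinfo 2nd ed.
\publ Springer\yr2006\endref

\ref\no14\by \'E.B. Vinberg
\paper Absence of crystallographic groups of reflections in Lobachevskii
spaces of large dimension
\jour Trudy Moskov. Mat. Obshch.\vol47\yr1984\pages68--102\endref

\ref\no15\by \'E.B. Vinberg, O.V. Shvartsman
\paper Discrete groups of motions of spaces of constant curvature
\inbook Geometry II, Encyclopaedia Math. Sci., vol. 29
\publ Springer\yr1993\endref

\ref\no16\by G.L. Watson
\paper Transformations of a quadratic form which do not increase the
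class-number\jour Proc. London Math. Soc. (3)\vol12\yr1962
\pages577--587\endref

\endRefs
\enddocument
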